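\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cY}{\mathcal Y}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\bT}{\mathbf T}
\newcommand{\bo}{{\boldsymbol\omega}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\free}{{\mathbb F}^+_d}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Wandering subspaces and Beurling-Lax representations]
{Wandering subspaces and Beurling-Lax representations: a necessary and
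sufficient condition in the free-noncommutative, weighted Hardy-space setting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $\cY$ be a Hilbert space and let $S$ be the shift on the Hardy space
$H^2_\cY$. In the form given to it by Halmos \cite{Halmos}, the Beurling-Lax
theorem says that a closed $S$-invariant subspace $\cM$ is generated by its
wandering subspace $\cM\ominus S\cM$. One inner function therefore determines
$\cM$, and one characteristic function determines a pure contraction up to
unitary equivalence.

Ball and Bolotnikov \cite{BB} extend this theory to weighted Hardy-Fock spaces in
$d$ noncommuting variables. For a general weight, their Beurling-Lax theorem
\cite[\S7.2]{BB} and their model theorem \cite[\S8.2]{BB} use an infinite family
$\{\Theta_\alpha\}$ of Bergman-inner multipliers, indexed by words. The first
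member $\Theta_\emptyset$ parametrizes the wandering subspace. They prove that
this member alone recovers the invariant subspace when the weight is
$\omega_n=1/(n+1)$ \cite[\S6.2]{BB}. Here we characterize the weights for which
it does so in every multiplicity.

\subsection{Weighted Hardy-Fock spaces}
Let $\free$ be the monoid of words in the letters $1,\dots,d$. Throughout, a
\emph{weight} is a positive sequence $\bo=\{\omega_n\}_{n\ge0}$ such that, for
some $M$,
\begin{equation}\label{adm}
\omega_0=1,\qquad 1\le\frac{\omega_n}{\omega_{n+1}}\le M,\qquad
\lim_{n\to\infty}\omega_n^{1/n}=1 .
\end{equation}
The first two conditions are the admissibility conditions of \cite{BB}. The third
says that $R_\bo(z)=\sum\omega_n^{-1}z^n$ converges in the unit disk, which is
also taken to be the case there. We set
$$
H^2_{\bo,\cY}(\free)=\Big\{f=\sum_{\alpha\in\free}f_\alpha z^\alpha\colon\
f_\alpha\in\cY,\ \
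\|f\|^2=\sum_\alpha\omega_{|\alpha|}\|f_\alpha\|^2<\infty\Big\}.
$$
The shifts $S_j\colon f\mapsto fz_j$ are contractions, are bounded below, and
have mutually orthogonal ranges. When $d=1$ we write $H^2_{\bo,\cY}$ and $S$.
Invariant subspaces are closed and invariant under every $S_j$, and $[\cL]$ is the
invariant subspace generated by $\cL$. The space has the \emph{wandering subspace
property} if every invariant subspace $\cM$ satisfies
$$
\cM=[\cE(\cM)],\qquad\text{where}\quad
\cE(\cM)=\cM\ominus\bigoplus_{j=1}^dS_j\cM .
$$
The standard weights $\bmu_\rho$, $\rho\ge1$, are defined by
$R_{\bmu_\rho}(z)=(1-z)^{-\rho}$. For $d=1$ and $\rho>1$ they give the Bergman
spaces $A^2_{\rho-2}$.

\subsection{Earlier work}
The results closest to ours are the following.

(i) For $d=1$ the property was proved for $\bmu_2$ by Aleman, Richter and
Sundberg \cite{ARS}, and for $\bmu_\rho$ with $\rho\le3$ by Shimorin
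\cite{Sh1,Sh2}. Shimorin's results rest on sufficient conditions for abstract
operators. The one in \cite{Sh2} asks for a function $\varphi\in H^\infty$,
suitably restricted along $[0,1)$, such that $\varphi(\zeta S)$ is expansive for
all $\zeta\in\T$.

(ii) For $d=1$, failure through extraneous zeros was found by Hedenmalm and Zhu
\cite{HZ} for $\rho>6$, and by Hedenmalm and Perdomo \cite{HP} for $\rho$ above
approximately $3.04$. Lin, Xu and Yu \cite{LXY} recently proved Shimorin's
conjecture that the property fails for all $\rho>3$. Xu and Yu \cite{XY} extended
this to powers of the shift, and to weights asymptotic to such a $\bmu_\rho$.

(iii) For $d\ge2$, the theorem of \cite[\S6.2]{BB} treats $\bmu_2$ by the method
of \cite{III}. Sufficient conditions of Richter-Shimorin type for covariant
representations appear in \cite{TV,SR}.

\subsection{The results}
Associate with $\bo$ the nonnegative numbers
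$$
b_n=\omega_n^{-1},\qquad \beta_1=b_1,\qquad \beta_n=b_n-b_{n-1}\quad(n\ge2).
$$
We say that $\bo$ satisfies \emph{condition} (W) if there is a probability measure
$\pi$ on the unit circle $\T$ such that
\begin{equation}\tag{W}
\sum_{n\ge2}\beta_n\phi_{n-1}\phi_n\le
\sum_{n\ge1}\beta_n\int_\T|1-\zeta|^2\Big|\sum_{k\ge n}\phi_k\zeta^k\Big|^2d\pi(\zeta)
\end{equation}
for all finitely supported real sequences $\{\phi_n\}_{n\ge1}$. We prove the
following.

\begin{enumerate}
\item The wandering subspace property holds for all $d$ and all $\cY$ if and only
if (W) holds. Condition (W) is already necessary for any one space with
$\dim\cY=\infty$, or with $d\ge2$ and $\dim\cY\ge2$ (Theorem \ref{T:main}).
\item If the property holds for even one $d$ and one $\cY\ne\{0\}$, then
$1/\omega_n=O(n^2)$. No regularity of the weight is assumed, and the bound is
attained by $\bmu_3$ (Theorem \ref{T:growth}).
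\item For every $d$ and every $\cY\neq\{0\}$, the property holds for $\bmu_\rho$
exactly when $\rho\le3$ (Corollary \ref{C:standard}).
\item In the model theory of \cite{BB}, the first member of the characteristic
family is a complete unitary invariant exactly when (W) holds (Corollary
\ref{C:model}).
\end{enumerate}

To our knowledge, no necessary and sufficient condition on the weight was known
before, even for $d=1$, and neither was the bound in (2). The proofs of (1)--(3)
do not use the theorems in (i)--(iii). In particular they give a new proof of the
threshold $\rho=3$ in one variable. We do not decide whether (W) is necessary in
the scalar case; see Remark \ref{R:open}.

The paper is arranged as follows. Section \ref{S:red} passes between $d$
variables and one variable, and rewrites (W) in terms of moments. Sections
\ref{S:suff} and \ref{S:nec} prove sufficiency and necessity. Section
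\ref{S:weights} contains the growth bound and explicit tests for (W), and Section
\ref{S:model} the application to model theory.

\section{Reduction to one variable and moment sequences}\label{S:red}

\subsection{From one variable to $d$ variables}
We use the familiar device of turning a row of operators into a single operator
by tensoring with Cuntz isometries.

\begin{proposition}\label{P:transfer}
If $H^2_{\bo,\cY}$ has the wandering subspace property for every $\cY$, then so
does $H^2_{\bo,\cY}(\free)$ for every $d$ and $\cY$.
\end{proposition}

\begin{proof}
Let $H=H^2_{\bo,\cY}(\free)$, and let $H_n$ be its subspace of homogeneous
elements of degree $n$. Choose isometries $V_1,\dots,V_d$ on $\cK=\ell^2$ with
$\sum V_jV_j^*=I$, and put $\widetilde S=\sum_jS_j\otimes V_j^*$. On $H_n$ we have
$S_i^*S_j=\delta_{ij}\,\omega_{n+1}/\omega_n$. Hence
$\widetilde S^*\widetilde S=\omega_{n+1}/\omega_n$ on $H_n\otimes\cK$, and
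$\widetilde S$ is bounded below. Since
$\widetilde S(h\otimes V_jk)=S_jh\otimes k$, every closed subspace $\cL\subset H$
satisfies
\begin{equation}\label{tensor}
\widetilde S(\cL\otimes\cK)=\Big(\bigoplus_jS_j\cL\Big)\otimes\cK .
\end{equation}
In particular $\widetilde S$ maps $H_n\otimes\cK$ onto $H_{n+1}\otimes\cK$. So
$\sum\eta_nz^n\mapsto\sum\widetilde S^n\eta_n$ is a unitary map from
$H^2_{\bo,\cY\otimes\cK}$ onto $H\otimes\cK$ that carries $S$ to $\widetilde S$.

Let $\cM\subset H$ be invariant. By \eqref{tensor}, $\cM\otimes\cK$ is
$\widetilde S$-invariant with wandering subspace $\cE(\cM)\otimes\cK$, and the
latter generates $[\cE(\cM)]\otimes\cK$. The hypothesis gives $[\cE(\cM)]=\cM$.
\end{proof}

\subsection{Moment sequences}
Let $d=1$. For $f=\sum_{n\ge1}f_nz^n\in SH^2_{\bo,\cY}$ define
$$
a_m(f)=\langle z^mf,f\rangle\quad(m\ge-1),\qquad
\ell(f)=\re\big(a_{-1}(f)-a_1(f)\big).
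$$
Each $a_m$ is continuous, and $|a_m(f)|\le\|f\|^2$ for $m\ge0$. If $f$ is a
polynomial we also put
$$
\sigma_f(\zeta)=a_0(f)+2\re\sum_{m\ge1}a_m(f)\bar\zeta^m\qquad(\zeta\in\T).
$$
Write $f_n=b_n\phi_n$, with $\phi_0=0$. Then
\begin{equation}\label{am}
a_m(f)=\sum_{n\ge1}\omega_{n+m}\langle f_n,f_{n+m}\rangle
=\sum_{n\ge1}b_n\langle\phi_n,\phi_{n+m}\rangle .
\end{equation}
Using $b_{\min(j,k)}=\sum_{n\le\min(j,k)}\beta_n$, we obtain
\begin{align}
\sigma_f(\zeta)&=\sum_{n\ge1}\beta_n\Big\|\sum_{k\ge n}\phi_k\zeta^k\Big\|^2\ge0,
\label{sigma}\\
\ell(f)&=\sum_{n\ge2}\beta_n\re\langle\phi_{n-1},\phi_n\rangle
=\sum_{n\ge1}(\omega_n-\omega_{n+1})\re\langle f_n,f_{n+1}\rangle .\label{ell}
\end{align}
Thus (W) asks that
\begin{equation}\label{W2}
\ell(f)\le\int_\T|1-\zeta|^2\sigma_f(\zeta)\,d\pi(\zeta)
\end{equation}
for real scalar polynomials $f$ with $f(0)=0$. For these
$\sigma_f(\bar\zeta)=\sigma_f(\zeta)$, so we may and do take $\pi$ invariant under
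conjugation. The difference of the two sides of \eqref{W2} then has the form
$\sum q_{jk}\langle\phi_j,\phi_k\rangle$ with a real symmetric matrix $[q_{jk}]$.
Hence (W) implies \eqref{W2} for all $\cY$-valued polynomials with $f(0)=0$.

\subsection{An obstruction}
The next lemma expresses the extraneous zeros of \cite{HZ} in terms of moments,
and moves them to $d$ variables.

\begin{lemma}\label{L:obstruct}
Let $0<\lambda<1$, and suppose that $f\in SH^2_{\bo,\cY_0}$ satisfies
\begin{equation}\label{geom}
a_m(f)=\lambda^m\quad\text{for all}\quad m\ge-1 .
\end{equation}
Assume that {\rm(a)} $\dim\cY\ge\dim\cY_0$, or that {\rm(b)} $d\ge2$ and
$\dim\cY\ge2$. Then $H^2_{\bo,\cY}(\free)$ has a singly generated invariant
subspace $\cM$ with $\cM\ne[\cE(\cM)]$.
\end{lemma}

\begin{proof}
Put $g=f/z=\sum g_nz^n$. We first find $G\in H^2_{\bo,\cY}(\free)$ with
\begin{equation}\label{G}
\langle Gz^\alpha,Gz_1\rangle=
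\begin{cases}\lambda^{n-1}&\text{if } z^\alpha=z_1^n,\ n\ge0,\\
0&\text{otherwise.}\end{cases}
\end{equation}
In case (a), embed $\cY_0$ in $\cY$ and take $G=g(z_1)$.

In case (b), enlarge $\cY_0$ if necessary and choose orthonormal vectors
$e_0,e_1,\dots$ with $g_n\in\operatorname{span}\{e_0,\dots,e_n\}$ for all $n$.
Then $g$ belongs to the $S$-invariant closed span of $\{e_iz^n\colon n\ge i\}$.
Fix orthonormal $y_0,y_1\in\cY$ and define an isometry $J$ on this span by
$$
J(e_0z^n)=y_0z_1^n,\qquad
J(e_iz^n)=y_1z_1^{i-1}z_2z_1^{n-i}\quad(1\le i\le n).
$$
Then $JS=S_1J$. Counting the letters different from $1$ shows that
$(\operatorname{Ran}J)z^\alpha\perp\operatorname{Ran}J$ whenever $\alpha$ contains
such a letter. So $G=Jg$ satisfies \eqref{G}.

Let $\cM=[G]$ and $\Lambda(h)=\langle h,Gz_1\rangle$. By \eqref{G}, all $h\in\cM$
satisfy $\Lambda(S_1h)=\lambda\Lambda(h)$ and $\Lambda(S_jh)=0$ for $j\neq1$.
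Since $Gz_1\in S_1\cM$, the functional $\Lambda$ vanishes on $\cE(\cM)$, and
therefore on $[\cE(\cM)]$. But $\Lambda(G)=1/\lambda$.
\end{proof}

\section{Sufficiency of condition (W)}\label{S:suff}

\subsection{The function associated with $\pi$}
Given a conjugation-invariant probability measure $\pi$ on $\T$, set
\begin{equation}\label{F}
F(z)=\frac1z-z-\int_\T\frac{\zeta+z}{\zeta-z}\,|1-\zeta|^2d\pi(\zeta)
=\sum_{m\ge-1}c_mz^m\qquad(0<|z|<1).
\end{equation}
The $c_m$ are real and bounded, and \eqref{W2} is the inequality
\begin{equation}\label{W3}
\re\sum_{m\ge-1}c_ma_m(f)\le0 .
\end{equation}
For $0<t<1$ put $F_t(z)=\sum_{m\ge-1}t^{|m|}c_mz^m$. This function is holomorphic
for $0<|z|<1/t$, and $F_t\to F$ locally uniformly in the punctured disk as
$t\to1$.

\begin{lemma}\label{L:F}
For $0<r<1$ we have $F(r)>0$ and $-rF'(r)\le 5F(r)/(1-r)$.
\end{lemma}

\begin{proof}
Take real parts in \eqref{F} and use $|\zeta-r|^2=(1-r)^2+r|1-\zeta|^2$. This
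gives
$$
F(r)=\int_\T u_\zeta(r)\,d\pi(\zeta),\qquad
u_\zeta(r)=\frac{(1+r)(1-r)^3}{r|\zeta-r|^2}>0 .
$$
Since $|r-\re\zeta|\le|\zeta-r|$ and $|\zeta-r|\ge1-r$,
$$
-\frac{ru_\zeta'(r)}{u_\zeta(r)}
=1-\frac r{1+r}+\frac{3r}{1-r}+\frac{2r(r-\re\zeta)}{|\zeta-r|^2}
\le1+\frac{5r}{1-r}\le\frac5{1-r}.
$$
Multiply by $u_\zeta(r)$ and integrate.
\end{proof}

\subsection{Invertible contractions}
The following proposition is the main step. Like the criterion of \cite{Sh2}, it
combines an operator inequality for all rotations with the behavior of a function
on $(0,1)$.

\begin{proposition}\label{P:rigid}
There is an absolute constant $C$ with the following property. If $X$ is an
invertible contraction on a Hilbert space and
\begin{equation}\label{diss}
\re F_t(\eta X)\preceq0\quad\text{for all}\quad \eta\in\T,\ 0<t<1,
\end{equation}
then $\|w\|^2\le C\|X^{*K}w\|^2$ for all vectors $w$ and all integers $K\ge2$.
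\end{proposition}

\begin{proof}
\textbf{Step 1:} \emph{The spectrum of $X$ lies in $\T$.} Otherwise $\eta X$ has
a spectral point $r\in(0,1)$ for some $\eta\in\T$. Then $F_t(r)$ is in the
spectrum of $F_t(\eta X)$, so $F_t(r)\le0$ by \eqref{diss}. Letting $t\to1$
contradicts Lemma \ref{L:F}.

\smallskip
\textbf{Step 2:} \emph{An inequality along backward orbits.} Let $Z=X^*$. The
$c_m$ are real, so \eqref{diss} holds for $Z$ as well. Fix a vector $v$ and put
$v_n=Z^{-n}v$ and $p_n=\|v_n\|^2$ for $n\in\mathbb Z$. The sequence $p_n$ is
nondecreasing, and $\limsup_{n\to\infty}p_n^{1/n}\le1$ by Step 1. This bound
makes all the series below absolutely convergent.

Fix $0<r<1$. Let $\psi_n=nr^n$ for $n\ge0$ and $\psi_n=0$ for $n<0$, and put
$h_\eta=\sum_n\psi_n\eta^{-n}v_n$. Then
$(\eta Z)^mh_\eta=\sum_n\psi_{n+m}\eta^{-n}v_n$. Integration against normalized
arc length gives
$$
\int_\T\langle(\eta Z)^mh_\eta,h_\eta\rangle\frac{|d\eta|}{2\pi}
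=\sum_{n\ge1}p_n\psi_n\psi_{n+m}.
$$
For $n\ge1$ and $m\ge-1$ we have $\psi_{n+m}=(n+m)r^{n+m}$. Multiplying by
$t^{|m|}c_m$, summing over $m$, and using \eqref{diss}, we find
$$
\sum_{n\ge1}p_n\,nr^{2n}\big(nF_t(r)+rF_t'(r)\big)\le0 .
$$
Let $t\to1$, apply Lemma \ref{L:F}, and divide by $F(r)$. The result is
\begin{equation}\label{orbit}
\sum_{n\ge1}p_n\,nr^{2n}\Big(n-\frac5{1-r}\Big)\le0 .
\end{equation}

\textbf{Step 3:} \emph{Choice of $r$.} Take $r=1-1/K$, so that $r^K\ge1/4$. The
negative terms of \eqref{orbit} have $n<5K$, and their sum is at least
$-125K^3p_{5K}$. The terms with $6K\le n<7K$ have sum at least
$6\cdot4^{-14}K^3p_{6K}$. Hence $p_{6K}\le Cp_{5K}$ with $C=21\cdot4^{14}$. Now
take $v=Z^{6K}w$.
\end{proof}

\subsection{The wandering subspace theorem}

\begin{theorem}\label{T:suff}
If $\bo$ satisfies {\rm(W)}, then $H^2_{\bo,\cY}(\free)$ has the wandering
subspace property for all $d$ and $\cY$.
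\end{theorem}

\begin{proof}
By Proposition \ref{P:transfer} we may assume that $d=1$. Replacing a polynomial
$f(z)$ by $f(\bar\eta z)$ multiplies $a_m(f)$ by $\eta^m$. So by \eqref{W3} the
function $\eta\mapsto\re\sum c_m\eta^ma_m(f)$ is nonpositive on $\T$. Its Poisson
integral is then nonpositive too:
\begin{equation}\label{W4}
\re\sum_{m\ge-1}t^{|m|}c_m\eta^ma_m(f)\le0\qquad(\eta\in\T,\ 0<t<1).
\end{equation}
By continuity, \eqref{W4} holds for every $f\in SH^2_{\bo,\cY}$.

Let $\cM$ be invariant, and put
$$
\cE=\cE(\cM),\qquad \cM'=[\cE],\qquad \cN=\cM\ominus\cM',\qquad
X=P_\cN S|_\cN .
$$
Since $\cM'$ is invariant, $P_\cN S^mh=X^mP_\cN h$ for $h\in\cM$ and $m\ge0$.

We claim that the contraction $X$ is invertible. If $f\in\cN$, then $f\perp\cE$,
so $f=Sg$ with $g\in\cM$, and $f=XP_\cN g$. Thus $X$ is onto. Next,
$\cE\oplus S\cM'$ is a closed subspace of $\cM'$ containing every $S^n\cE$, so it
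equals $\cM'$. If $f\in\cN$ and $Xf=0$, then $Sf\in\cM'$ and $Sf\perp\cE$. Hence
$Sf\in S\cM'$, so $f\in\cM'\cap\cN=\{0\}$. This proves the claim, and it also
shows that $P_\cN(f/z)=X^{-1}f$ for $f\in\cN$.

Consequently $a_m(f)=\langle X^mf,f\rangle$ for all $f\in\cN$ and $m\ge-1$, and
\eqref{W4} gives \eqref{diss}. By Proposition \ref{P:rigid}, for $w\in\cN$,
$$
\|w\|^2\le C\|X^{*K}w\|^2\le C\|S^{*K}w\|^2 .
$$
The right side tends to $0$ as $K\to\infty$, because $S^*$ is a contraction whose
powers eventually annihilate each polynomial. Hence $\cN=\{0\}$.
\end{proof}

\section{Necessity of condition (W)}\label{S:nec}

\subsection{Completion of moment sequences}
In this subsection we assume that
\begin{equation}\label{cases}
\text{either}\quad \cY_0=\ell^2,\qquad\text{or}\quad \cY_0=\C\ \text{ and }\
\omega_n\to0 .
\end{equation}
Let $\cP(\cY_0)$ be the set of polynomials $f$ with $f(0)=0$ whose coefficients
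are finite real combinations of the standard basis vectors of $\cY_0$. For such
$f$ the moments $a_m(f)$ are real and $\sigma_f$ is a cosine polynomial.

We build a solution of \eqref{geom} by adding blocks of very high degree, which
behave like mass placed on the circle. Successive approximation of this kind goes
back to S.~Brown \cite{Brown}. The rows of zeros near the boundary in \cite{LXY}
play a related role.

\begin{lemma}\label{L:block}
Let $f\in\cP(\cY_0)$ and let $\tau$ be a strictly positive cosine polynomial.
There are $h_N\in\cP(\cY_0)$, with $N$ running through an infinite set of
positive integers, such that
$$
\sigma_{f+h_N}\to\sigma_f+\tau\ \text{ uniformly},\qquad
\ell(f+h_N)\to\ell(f),\qquad \|h_N\|^2\to\widehat\tau(0).
$$
\end{lemma}

\begin{proof}
By the Fej\'er-Riesz theorem, $\tau=|q|^2$ on $\T$ for a real polynomial
$q=\sum_{j=0}^Lq_jz^j$. We can let $N\to\infty$ in such a way that
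$\omega_{N+L+1}/\omega_N\to1$, since otherwise $\omega_n$ would decay
exponentially, contrary to \eqref{adm}. By monotonicity,
$\omega_{N+j}/\omega_N\to1$ for $0\le j\le L+1$.

If $\cY_0=\ell^2$, let $y$ be a basis vector orthogonal to all coefficients of
$f$. If $\cY_0=\C$, let $y=1$. Put $h_N=\omega_N^{-1/2}z^Nq(z)y$. For $m\ge0$,
$$
a_m(h_N)=\sum_j\frac{\omega_{N+j+m}}{\omega_N}\,q_jq_{j+m},
$$
so $\sigma_{h_N}\to\tau$ uniformly and $\|h_N\|^2\to\widehat\tau(0)$. By
\eqref{ell}, $\ell(h_N)\to0$.

For $N>\deg f+1$ we have $\ell(f+h_N)=\ell(f)+\ell(h_N)$ and
$$
a_m(f+h_N)=a_m(f)+a_m(h_N)+\langle z^mf,h_N\rangle\qquad(m\ge0).
$$
The last term vanishes in the first case of \eqref{cases}. In the second case,
$$
\sum_{m\ge0}|\langle z^mf,h_N\rangle|\le
\omega_N^{1/2}\sum_n|f_n|\sum_j|q_j|\to0 .\qedhere
$$
\end{proof}

\begin{proposition}\label{P:complete}
Suppose that some $f\in\cP(\cY_0)$ violates the inequality
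\begin{equation}\label{max}
\ell(f)\le\max_{\zeta\in\T}|1-\zeta|^2\sigma_f(\zeta).
\end{equation}
Then \eqref{geom} has a solution in $SH^2_{\bo,\cY_0}$ for some $\lambda\in(0,1)$.
\end{proposition}

\begin{proof}
Choose $\lambda<1$ so close to $1$ that
$\lambda\ell(f)>\max_\T|\zeta-\lambda|^2\sigma_f(\zeta)$. By \eqref{sigma},
$\ell(f)>0$. After multiplying $f$ by a positive constant we have
\begin{equation}\label{feasible}
\ell(f)=\frac1\lambda-\lambda\qquad\text{and}\qquad
\sigma_f(\zeta)<P_\lambda(\zeta):=\frac{1-\lambda^2}{|\zeta-\lambda|^2}
\quad(\zeta\in\T).
\end{equation}
For any $f\in\cP(\cY_0)$ satisfying \eqref{feasible}, put
$\varepsilon(f)=\max_\T(P_\lambda-\sigma_f)$. We claim that there is
$f'\in\cP(\cY_0)$, also satisfying \eqref{feasible}, with
\begin{equation}\label{step}
\varepsilon(f')\le\varepsilon(f)/4,\qquad \|f'-f\|^2\le\varepsilon(f).
\end{equation}
The function $P_\lambda-\sigma_f$ is continuous, strictly positive and invariant
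under conjugation. So there is a strictly positive cosine polynomial $\tau$ with
$$
0<P_\lambda-\sigma_f-\tau<\varepsilon(f)/4\quad\text{on }\T .
$$
Take $h_N$ from Lemma \ref{L:block}, and put $f'=t_N(f+h_N)$ with
$t_N=(\ell(f)/\ell(f+h_N))^{1/2}$. Then $\ell(f')=\ell(f)$ and $t_N\to1$. Hence
$\sigma_{f'}\to\sigma_f+\tau$ uniformly, and
$\|f'-f\|^2\to\widehat\tau(0)<\varepsilon(f)$. The claim follows for large $N$.

Iterating \eqref{step} gives a Cauchy sequence $f^{(k)}$ with
$\sigma_{f^{(k)}}\to P_\lambda$ uniformly. Its limit $f^{(\infty)}$ has real
moments, satisfies $a_m(f^{(\infty)})=\lambda^m$ for $m\ge0$, and has
$\ell(f^{(\infty)})=1/\lambda-\lambda$. Thus also
$a_{-1}(f^{(\infty)})=1/\lambda$.
\end{proof}

\subsection{The characterization}

\begin{theorem}\label{T:main}
For a weight $\bo$ subject to \eqref{adm}, the following are equivalent:
\begin{enumerate}
\item $H^2_{\bo,\cY}(\free)$ has the wandering subspace property for every
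$d\ge1$ and every Hilbert space $\cY$.
\item For one pair $(d,\cY)$ with $\dim\cY=\infty$, or with $d\ge2$ and
$\dim\cY\ge2$, every singly generated invariant subspace of
$H^2_{\bo,\cY}(\free)$ is generated by its wandering subspace.
\item The inequality \eqref{max} holds for every $f\in\cP(\ell^2)$.
\item $\bo$ satisfies condition {\rm(W)}.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (1) $\Rightarrow$ (2) is clear, and (4) $\Rightarrow$ (1) is
Theorem \ref{T:suff}. Proposition \ref{P:complete} and Lemma \ref{L:obstruct}
give (2) $\Rightarrow$ (3).

Assume (3), and consider the set
$$
\cC=\big\{\,|1-\zeta|^2\sigma_f(\zeta)-\ell(f)\colon\ f\in\cP(\ell^2)\big\}
\subset C_{\mathbb R}(\T).
$$
It is a convex cone. Indeed, the coefficients of two polynomials can be moved to
disjoint sets of basis vectors without changing their moments, and the moments
then add. By (3), $\cC$ is disjoint from the open convex cone of strictly
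negative functions. The Hahn-Banach theorem provides a nonzero functional that is
nonnegative on $\cC$ and nonpositive on that cone. It is given by a positive
measure, which we normalize to a probability measure $\pi$. Nonnegativity on
$\cC$ is \eqref{W2}, so (4) holds.
\end{proof}

\section{Growth of the weight and explicit criteria}\label{S:weights}

\subsection{The quadratic bound}
This subsection and the next apply to all nonzero coefficient spaces, including
$\cY=\C$.

\begin{theorem}\label{T:growth}
Suppose that $H^2_{\bo,\cY}(\free)$ has the wandering subspace property for some
$d\ge1$ and some $\cY\ne\{0\}$. Then $1/\omega_n=O(n^2)$. More precisely, either
$\inf\omega_n>0$, or
\begin{equation}\label{growth}
\sum_{n\ge1}\frac{r^{2n}}{\omega_n}\le\frac{r^2(1+r)}{\omega_1(1-r)^3}\quad(0<r<1)
\qquad\text{and}\qquad \frac{\omega_1}{\omega_n}\le512\,n^2\quad(n\ge1).
\end{equation}
\end{theorem}

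\begin{proof}
We may assume that $\omega_n\to0$. By Proposition \ref{P:complete} and Lemma
\ref{L:obstruct}(a), the inequality \eqref{max} holds on $\cP(\C)$. Fix $r$ and
put $A=\sum_{n\ge1}b_nr^{2n}$, which is finite by \eqref{adm}. We test
\eqref{max} on the truncated kernel $f=\sum_{n=1}^Kb_nr^nz^n$. By \eqref{am}, as
$K\to\infty$,
$$
a_m(f)\uparrow Ar^m\quad(m\ge0),\qquad a_{-1}(f)\to A/r-b_1r .
$$
In particular $\sigma_f\to AP_r$ uniformly. The maximum of
$|1-\zeta|^2P_r(\zeta)$ is attained at $\zeta=-1$ and equals $4(1-r)/(1+r)$.
Therefore
$$
b_1r\ge A\Big(\frac{1-r^2}r-\frac{4(1-r)}{1+r}\Big)=A\,\frac{(1-r)^3}{r(1+r)},
$$
which is the first bound in \eqref{growth}. For $n\ge2$ take $r=1-1/n$ and keep
only the terms of $A$ with index in $[n,2n)$. Since $\{b_k\}$ is nondecreasing,
this gives $4^{-4}nb_n\le A\le2b_1n^3$.
\end{proof}

\subsection{Two choices of the measure}
Test (a) below is essentially the concavity condition of \cite{Sh1}. Test (b)
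corresponds to $F(z)=(1-z)^3/(z(1+z))$; the factor $(1-z)^3$ also occurs in the
function $\varphi$ used in \cite{Sh2}.

\begin{proposition}\label{P:tests}
Each of the following implies {\rm(W)}:
\begin{enumerate}
\item[(a)] $\beta_2\le2\beta_1$, and $\beta_{n+1}\le\beta_n$ for $n\ge2$;
\item[(b)] $\beta_2\le4\beta_1$, $\beta_3\le2\beta_2$, and
$\beta_{n-1}+\beta_{n+1}\le2\beta_n$ for $n\ge3$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Q$ denote the right side of (W) minus the left side.

(a) Let $\pi$ be normalized arc length. By \eqref{W2} and \eqref{am},
\begin{align*}
Q=2a_0-a_1-a_{-1}
&=2\sum_{n\ge1}b_n\phi_n^2-\sum_{n\ge1}(b_n+b_{n+1})\phi_n\phi_{n+1}\\
&\ge\tfrac12(2\beta_1-\beta_2)\phi_1^2
+\tfrac12\sum_{n\ge2}(\beta_n-\beta_{n+1})\phi_n^2\ge0,
\end{align*}
where we used $2\phi_n\phi_{n+1}\le\phi_n^2+\phi_{n+1}^2$.

(b) Let $\pi$ be the point mass at $-1$, and put
$y_n=\sum_{k\ge n}(-1)^{k-n}\phi_k$. Then $\phi_n=y_n+y_{n+1}$ and
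$$
Q=4\beta_1y_1^2+\sum_{n\ge2}\beta_n\big[4y_n^2-(y_{n-1}+y_n)(y_n+y_{n+1})\big].
$$
Since $uv+vw+uw\le u^2+v^2+w^2$, the bracket is at least
$2y_n^2-y_{n-1}^2-y_{n+1}^2$. Hence
$$
Q\ge(4\beta_1-\beta_2)y_1^2+(2\beta_2-\beta_3)y_2^2
+\sum_{n\ge3}(2\beta_n-\beta_{n-1}-\beta_{n+1})y_n^2\ge0 .\qedhere
$$
\end{proof}

\begin{corollary}\label{C:standard}
Let $d\ge1$ and $\cY\ne\{0\}$.
\begin{enumerate}
\item For $\bo=\bmu_\rho$ with $\rho\ge1$, the space $H^2_{\bo,\cY}(\free)$ has
the wandering subspace property if and only if $\rho\le3$.
\item For $\omega_n=(n+1)^{-s}$ with $s\ge0$, it has the property if and only if
$s\le2$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (1) we have $b_n\asymp n^{\rho-1}$, so both negative assertions follow from
Theorem \ref{T:growth}. For the positive ones we verify Proposition \ref{P:tests}.

For $\bmu_\rho$ we have $\beta_1=\rho$, $\beta_2=\rho(\rho-1)/2$, and
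$(n+1)\beta_{n+1}=(n+\rho-1)\beta_n$ for $n\ge2$. This gives (a) when $\rho\le2$,
and the first two inequalities of (b) when $2\le\rho\le3$. For $n\ge3$, the
number $\beta_{n+1}-2\beta_n+\beta_{n-1}$ is the coefficient of $z^{n+1}$ in
$(1-z)^{3-\rho}$, which is nonpositive when $2\le\rho\le3$.

For $b_n=(n+1)^s$ with $s\le2$ we have $\beta_2\le\frac54\beta_1$. The positive
function $(x+1)^s-x^s$ is nonincreasing if $0<s\le1$ and concave if $1\le s\le2$.
This gives (a) and (b) respectively. The case $s=0$ satisfies (a) trivially.
\end{proof}

\begin{remark}
Theorem \ref{T:growth} also rules out weights that exceed the critical growth by
less than any power, such as those with $1/\omega_n\asymp n^2\log n$. Growth
alone, however, does not decide (W). Condition (W) implies \eqref{max}, and hence
\eqref{growth} even when $\inf\omega_n>0$. Taking $r=1/2$ gives
$\omega_1\le48\,\omega_2$. So (W) fails for the weight
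$(1,1,\frac1{49},\frac1{49},\dots)$, whose norm is equivalent to the unweighted
one.
\end{remark}

\begin{remark}\label{R:open}
We have not proved that (W) is necessary in two cases: $d=1$ with
$\dim\cY<\infty$, and $d\ge2$ with $\cY=\C$. In both, (W) is sufficient and
Theorem \ref{T:growth} applies.

In the second case the wandering subspace property does imply (W) for sequences
with $\phi_1=0$. Indeed, the construction in Proposition \ref{P:complete}
preserves the condition $f_1=0$. In Lemma \ref{L:obstruct} we then have $g_0=0$
and can take $g_n\in\operatorname{span}\{e_1,\dots,e_n\}$, so $y_0$ is not needed.
The separation argument is unchanged.

Our counterexamples are singly generated subspaces. For $\bmu_\rho$ with $\rho>3$
and $d=1$, the result of \cite{LXY} is more specific: it produces one defined by
finitely many zeros.
\end{remark}

\section{Model theory based on a single Bergman-inner multiplier}\label{S:model}

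In this section we fix $d$ and assume, as in \cite{BB}, that $1/R_\bo$ has
absolutely summable Taylor coefficients. This holds for every $\bmu_\rho$. Call a
$d$-tuple $\bT$ \emph{pure} if $\bT^*$ is an $\bo$-strongly stable
$\bo$-hypercontraction in the sense of \cite[\S4.1]{BB}. A unitary map between
coefficient spaces acts coefficientwise on power series. We use the following
facts from \cite[\S\S4.3, 4.5, 7.2, 8.2]{BB}.

\begin{enumerate}
\item[(M1)] A pure $\bT$ determines a coefficient space $\mathcal D_\bT$ and an
invariant subspace $\cM_\bT\subset H^2_{\bo,\mathcal D_\bT}(\free)$, namely the
orthogonal complement of the range of its observability operator. Two pure tuples
are unitarily equivalent if and only if $u\cM_\bT=\cM_{\bT'}$ for some unitary
$u\colon\mathcal D_\bT\to\mathcal D_{\bT'}$.
\item[(M2)] The first member $\Theta_{\bT,\emptyset}$ of the characteristic
Bergman-inner family maps its input space isometrically onto $\cE(\cM_\bT)$.
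\item[(M3)] If an invariant subspace $\cM\subset H^2_{\bo,\cY}(\free)$ contains
no nonzero constant, then the compression $\bT$ of the shifts to $\cM^\perp$ is
pure, and $u\cM_\bT=\cM$ for some unitary $u\colon\mathcal D_\bT\to\cY$.
\end{enumerate}

Statement (M3) holds because the model output pair on $\cM^\perp$ is
$\bo$-isometric, its observability operator is the inclusion map, and
$f\mapsto f_\emptyset$ maps $\cM^\perp$ onto a dense subspace of $\cY$. We say
that $\Theta$ and $\Theta'$ \emph{coincide} if $u\Theta=\Theta'v$ for constant
unitary operators $u$ and $v$.

\begin{corollary}\label{C:model}
The coincidence class of $\Theta_{\bT,\emptyset}$ is a complete unitary invariant
for pure $d$-tuples if and only if $\bo$ satisfies {\rm(W)}. For $\bo=\bmu_\rho$
this happens exactly when $\rho\le3$.
\end{corollary}

\begin{proof}
By (M2), $\Theta_{\bT,\emptyset}$ and $\Theta_{\bT',\emptyset}$ coincide exactly
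when $u\cE(\cM_\bT)=\cE(\cM_{\bT'})$ for some unitary $u$. By (M1) this is so for
unitarily equivalent tuples. If (W) holds, Theorem \ref{T:suff} shows conversely
that this equality forces $u\cM_\bT=\cM_{\bT'}$, so the invariant is complete.

If (W) fails, Theorem \ref{T:main} gives an invariant subspace $\cM$ with
$\cM':=[\cE(\cM)]\ne\cM$. The constants in $\cM$ generate a reducing subspace
contained in both $\cM$ and $\cM'$. After removing it we may assume that $\cM$
contains no nonzero constant. Since $\cM'=\cE(\cM)\oplus\bigoplus_jS_j\cM'$, we
have $\cE(\cM')=\cE(\cM)$. By (M3), the compressions of the shifts to $\cM^\perp$
and to $\cM'^\perp$ are pure tuples whose first characteristic multipliers
coincide. No unitary $u$ carries $\cM'$ onto $\cM$, because $\cM'$ is generated by
its wandering subspace and $\cM$ is not. By (M1), the two tuples are not unitarily
equivalent.

The last assertion follows from Corollary \ref{C:standard} and Theorem
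\ref{T:main}.
\end{proof}

\end{document}
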